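\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cy}[1]{\Z/{#1}\Z}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Torsion in Elementary Abelian $2$-Extensions]{A Short Classification of Torsion in Elementary Abelian $2$-Extensions of the Quadratic Cyclotomic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $K=\Q(i)$ or $\Q(\sqrt{-3})$. We give a short proof of Ejder's theorem on the torsion of $E$ over the maximal elementary abelian $2$-extension of $K$. For $K=\Q(\sqrt{-3})$ the original statement needs a correction: the group $\cy{21}$ occurs, for exactly two curves up to quadratic twist. We also rule out $\cy{2}\oplus\cy{32}$, which had been left open.
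\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil theorem, the rational points of an elliptic curve $E$ over a number field $K$ form a finitely generated group. The possibilities for its torsion subgroup were found by Mazur \cite{Mazur} for $K=\Q$, and by Kamienny \cite{Kamienny} and Kenku and Momose \cite{KM} for $K$ running over all quadratic fields. Najman \cite{Najman} determined them for each of the fields $\Q(i)$ and $\Q(\sqrt{-3})$.

A further question is how large the torsion can become over
\[
F=K(\sqrt d: d\in K).
\]
For $K=\Q$, the work of Laska and Lorenz \cite{LL}, completed by Fujita \cite{Fujita}, shows that $E(F)_\tors$ is one of the following twenty groups:
\begin{equation}\label{list}
\begin{aligned}
&\cy{2}\oplus\cy{2N} &&(N=2,3,4,5,6,8),\\
&\cy{4}\oplus\cy{4N} &&(N=2,3,4),\\
&\cy{N}\oplus\cy{N} &&(N=2,3,4,6,8),\\
&\cy{N} &&(N=1,3,5,7,9,15).
\end{aligned}
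\end{equation}
The main theorem of Ejder \cite[Theorem~11.1]{Ejder} asserts that the same list suffices for $K=\Q(i)$, and that it suffices for $K=\Q(\sqrt{-3})$ once $\cy2\oplus\cy{32}$ is added. Whether this last group occurs is left undecided there.

The assertion for $\Q(\sqrt{-3})$ is false as stated. For a primitive cube root of unity $\zeta$, the curve
\[
A_\zeta:\ y^2+2xy-\zeta y=x^3-\zeta x^2
\]
has a point of order $21$ over $F$. The curve is not new: Clark, Corn, Rice and Stankewicz \cite{CCRS} exhibit it as a curve with $j=0$ and a point of order $7$, and they also find $\cy{21}$ among the torsion groups of CM curves over quartic fields. We prove Ejder's theorem for every curve for which it holds, and we remove the undecided group. More precisely (see Theorem~\ref{main}):
\begin{enumerate}
\item If $K=\Q(i)$, then $E(F)_\tors$ appears in \eqref{list}.
\item If $K=\Q(\sqrt{-3})$, then $E(F)_\tors$ appears in \eqref{list}, unless $E$ is a quadratic twist of one of the two curves $A_\zeta$. In that case $E(F)_\tors\simeq\cy{21}$.
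\end{enumerate}

The proof in \cite{Ejder} finds the points of the Fermat quartic over all quadratic extensions of $\Q(i)$, goes through the possible groups $E(K)_\tors$ with explicit halving formulas, and quotes Newman's computations \cite{Newman} on isogenies of degrees $20$, $21$, $24$, $35$ and $45$. To exclude order $21$ over $\Q(i)$, it uses a descent on a curve of genus $3$ and machine computations of ranks of Jacobians. Bal\c{c}\i k and Newman \cite{BN} later treated this last step through the symmetric square of the same curve.

None of this is needed here. Besides standard theory, we use Najman's theorem, on which \cite{Ejder} also rests, and a few entries of Cremona's tables. No new machine computation is involved. In \S\ref{modular} we show that several cases can be handled at once by reducing modulo $13$. In \S\ref{odd} we bound the odd torsion, using the fact that $K$ has very few quadratic extensions with small ramification. In \S\ref{two} we bound the $2$-primary torsion by squaring a $2\times2$ matrix, with no division into cases according to $E(K)_\tors$.

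Several of the ideas are borrowed. Splitting the odd torsion among twists, and passing to an isogenous curve with a longer cyclic isogeny, go back to \cite{LL}. Matrices on the $2$-adic Tate module are used for two particular groups in \cite[\S10]{Ejder}, and our changes of lattice are in the manner of Katz \cite{Katz}. The ramification argument is modelled on Serre's \cite[\S5.4]{Serre}. Reduction to a cusp and the use of the Shimura covering come from Mazur's method \cite{Mazur}, and adding a quadratic point to its conjugate comes from Kamienny's \cite{Kamienny}. For a single quadratic extension, the passage from order $32$ to order $16$ is in \cite[Theorem~1.1]{BN}.

\section{Background}

From now on $K$ is $\Q(i)$ or $\Q(\sqrt{-3})$. We write $G_k$ for the absolute Galois group of a field $k$, and call a subgroup of an elliptic curve \emph{$k$-rational} if it is stable under $G_k$. For $d\in K^\times$, let $\chi_d$ be the character of $K(\sqrt d)/K$ and $E^{(d)}$ the quadratic twist of $E$ by $d$. The trivial character and the trivial twist count as quadratic.

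\begin{theorem}[{Najman \cite[Theorem~2]{Najman}}]\label{najman}
For every elliptic curve $E/K$, the group $E(K)_\tors$ is isomorphic to one of
\begin{gather*}
\cy N\quad(N\le 10\text{ or }N=12),\qquad \cy2\oplus\cy{2N}\quad(N\le4),\\
\cy4\oplus\cy4,\qquad \cy3\oplus\cy3,\qquad \cy3\oplus\cy6.
\end{gather*}
\end{theorem}

We recall three local facts. See \cite[IV.6, VII.3, VII.6]{Silverman} for the first two and \cite[\S\S1.11--1.12]{Serre} for the third.

\begin{lemma}\label{local}
Let $E$ be an elliptic curve over a finite extension $k$ of $\Q_p$.
\begin{enumerate}
\item If $E$ has additive reduction, the prime-to-$p$ torsion of $E(k)$ has order at most $4$.
\item If $E$ has good reduction, then reduction is injective on the prime-to-$p$ torsion of $E(k)$. It is injective on all of $E(k)_\tors$ if $k=\Q_p$ and $p$ is odd.
\item Let $E$ be semistable, and let $\psi$ be the character by which $G_k$ acts on a $k$-rational subgroup of prime order $m$. If $m\neq p$, then $\psi$ is unramified. If $m=p$ and $k/\Q_p$ is unramified, then the restriction of $\psi$ to inertia has order $1$ or $p-1$; in particular, it is trivial if $\psi^2=1$ and $p\ge5$.
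\end{enumerate}
\end{lemma}

For a prime $\ell$, every $G_k$-stable lattice in the rational $\ell$-adic Tate module of $E/k$ is the Tate module of a curve linked to $E$ by a $k$-isogeny of $\ell$-power degree. Such an isogeny identifies the prime-to-$\ell$ torsion of the two curves as Galois modules.

\begin{lemma}\label{join}
Suppose that $E/k$ has $k$-rational cyclic subgroups $A$ and $B$ of orders $\ell^u$ and $\ell^v$, with $A\cap B=0$. Then $E/A$ has a $k$-rational cyclic subgroup of order $\ell^{u+v}$.
\end{lemma}

\begin{proof}
Take $\{Q:\ell^uQ\in B\}/A$. There is a basis $Q_1,Q_2$ of $E[\ell^{u+v}]$ with $B=\langle\ell^uQ_1\rangle$ and $A=\langle\ell^vQ_2\rangle$, and our group is the isomorphic image of $\langle Q_1\rangle$.
\end{proof}

\begin{lemma}\label{chars}
Let $\psi$ be a quadratic character of $G_K$. If $\psi$ is unramified everywhere, then $\psi=1$. If it is unramified outside $3$, then $\psi\in\{1,\chi_{-3}\}$. If $K=\Q(i)$ and $\psi$ is unramified outside $3$ and $7$, then $\psi\in\{1,\chi_{-3},\chi_{-7},\chi_{21}\}$.
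\end{lemma}

\begin{proof}
The field $K$ is imaginary of class number one. By class field theory, the quadratic characters unramified outside a finite set $S$ of odd primes are those of $(\prod_{\p\in S}\F_\p^\times)/\mathcal O_K^\times$, so there are at most $2^{|S|}$ of them. Now $3$ and $7$ are inert in $\Q(i)$, and for $K=\Q(\sqrt{-3})$ and $S=\{(\sqrt{-3})\}$ the quotient is trivial.
\end{proof}

\section{Elementary Abelian $2$-Extensions}\label{elem}

Fix an elliptic curve $E/K$. Put $T=E(F)_\tors$, and let $T_{(\ell)}$ be its $\ell$-primary part. Replacing $E$ by a quadratic twist does not change the group $T$. Since $\Gal(F/K)$ is abelian of exponent $2$, we have the following.
\begin{enumerate}
\item For an odd prime $\p$ of $K$, the field $F$ embeds in the unique biquadratic extension $F_\p$ of $K_\p$, whose ramification index and residue degree both equal $2$. In particular $T$ is finite.
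\item The odd part of $T$ is a direct sum of cyclic groups on each of which $G_K$ acts by some $\chi_d$. Such a summand is isomorphic to a subgroup of $E^{(d)}(K)$.
\item Every nonzero $K$-rational subgroup of $T_{(2)}$ contains a $K$-point of order $2$, because $G_K$ acts on it through a $2$-group. So if $T_{(2)}\ne0$, then every quadratic twist of $E$ has a $K$-point of order $2$, and $E[2]\subset T$.
\item The field $F$ contains no root of unity of order $5$, $7$ or $9$. By (2), Theorem~\ref{najman} and the Weil pairing, $T_{(\ell)}=0$ for $\ell>7$, $|T_{(\ell)}|\le\ell$ for $\ell=5,7$, and $T_{(3)}$ embeds in $\cy3\oplus\cy9$.
\end{enumerate}

\begin{lemma}\label{twist}
Let $\p$ be a prime of $K$ above an odd prime $p$. If the prime-to-$p$ part of $T$ has more than $4$ elements, then some quadratic twist of $E$ is semistable at $\p$.
\end{lemma}

\begin{proof}
If $j(E)$ is not integral at $\p$, a quadratic twist of $E$ is a Tate curve over $K_\p$. Otherwise $E$ has good reduction over $F_\p$, by Lemma~\ref{local}(1). Inertia at $\p$ then acts on the $2$-adic Tate module through a subgroup of $\mathrm{SL}_2(\Z_2)$ of order at most $2$, hence through $\{\pm1\}$. As $p$ is odd, inertia has only one character of order $2$. So either $E$ or its twist by a uniformizer has unramified Tate module, and therefore good reduction.
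\end{proof}

\section{Rational Points on Five Modular Curves}\label{modular}

The curves $X_0(n)$ below have genus one. The last four columns give the isogeny classes of their twists by $d$ in Cremona's tables \cite{Cremona}. Every class shown has rank $0$ over $\Q$.
\[
\begin{array}{c|l|cccc}
n& X_0(n)& d=1& d=-1& d=-3& d=3\\ \hline
21& y^2=x(x-9)(x+7)& 21\mathrm a& & 63\mathrm a& \\
24& y^2=(x-1)(x^2-4)& 24\mathrm a& 48\mathrm a& 72\mathrm a& \\
27& y^2=x^3-432& 27\mathrm a& 432\mathrm a& 27\mathrm a& 432\mathrm a\\
32& y^2=x^3+4x& 32\mathrm a& 32\mathrm a& 288\mathrm d& 288\mathrm d\\
36& y^2=x^3+1& 36\mathrm a& 144\mathrm a& 36\mathrm a& 144\mathrm a
\end{array}
\]
(The first equation comes from the usual model $y^2+xy=x^3-4x-1$ by taking $4x+1$ and $4(2y+x)$ as coordinates.) The rank over a multiquadratic field is the sum of the ranks of the corresponding twists. Hence $X_0(24)(K)$ is finite. Writing $L=\Q(i,\sqrt{-3})$, we also see that $X_0(n)(k)$ is finite for
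\begin{equation}\label{pairs}
(n,k)=(21,\Q(\sqrt{-3})),\quad(27,L),\quad(32,L),\quad(36,L).
\end{equation}

Each cusp of $X_0(n)$ is defined over $\Q(\mu_r)$ for some $r$ with $r^2\mid n$. So for the pairs \eqref{pairs}, all cusps lie in $X_0(n)(k)$. For $p\nmid n$, the curve $X_0(n)$ has good reduction at $p$, and a $p$-adic point with non-integral $j$-invariant has the same reduction as a cusp \cite{DR}.

The first consequence is also in \cite{Newman}.

\begin{prop}\label{24}
No elliptic curve over $K$ has a $K$-rational cyclic subgroup of order $24$.
\end{prop}

\begin{proof}
The group $X_0(24)(\Q)$ has order $8$ \cite{Cremona} and consists of the eight cusps. Since $K$ embeds in $\Q_p$ for $p=5$ or $p=7$, the finite group $X_0(24)(K)$ injects into $X_0(24)(\F_p)$. The latter has fewer than $16$ elements by the Hasse bound. Thus $X_0(24)(K)=X_0(24)(\Q)$.
\end{proof}

For the other four curves we use the prime $13$, which splits completely in $L$. Fix an embedding $L\subset\Q_{13}$.

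\begin{prop}\label{13}
Let $(n,k)$ be one of the pairs \eqref{pairs}, with $K\subset k$. Suppose that $|T|>4$ and that $E$ is $k$-isogenous to a curve $E'$ with a $k$-rational cyclic subgroup $C$ of order $n$. Then a quadratic twist of $E$ has good reduction over $\Q_{13}$, and if $t$ is its trace of Frobenius, then $|T|$ divides
\[
196-t^2\in\{196,\ 195,\ 192,\ 187,\ 180,\ 171,\ 160,\ 147\}.
\]
In particular, $|T|$ is not divisible by $27$, $72$ or $128$.
\end{prop}

\begin{proof}
The finite group $X_0(n)(k)$ injects into $X_0(n)(\F_{13})$ and contains all cusps. So $(E',C)$ does not reduce to a cusp. Hence $j(E')\in\Z_{13}$, and then $j(E)\in\Z_{13}$ as well. Since $13\nmid|T|$, Lemma~\ref{twist} gives a twist with good reduction $\tilde E$, and $T$ injects into $\tilde E(\F_{13^2})$. This group has order $(14-t)(14+t)$, with $|t|\le7$.
\end{proof}

\section{Odd Torsion}\label{odd}

\begin{prop}\label{3}
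The group $T_{(3)}$ has order at most $9$.
\end{prop}

\begin{proof}
Otherwise, by \S\ref{elem}, it is a direct sum of $K$-rational cyclic groups of orders $3$ and $9$. By Lemma~\ref{join}, Proposition~\ref{13} applies with $n=27$. But $27$ divides $|T|$.
\end{proof}

\begin{prop}\label{mixed}
Let $\ell\in\{5,7\}$. If $|T|$ is divisible by $\ell$ and by another odd prime $m$, then $T\simeq\cy{3\ell}$.
\end{prop}

\begin{proof}
After twisting, $E(K)$ has a point of order $\ell$. Then $E$ is semistable away from $\ell$, by Lemma~\ref{local}(1). Let $C\subset T$ be a $K$-rational subgroup of order $m$, and let $\psi$ be its character, which is quadratic.

Suppose that $|T|/\ell>4$, and let $\p\mid\ell$. By Lemma~\ref{twist}, some $E^{(d)}$ is semistable at $\p$. This twist has a subgroup of order $\ell$ with character $\chi_d$. Since $5$ and $7$ are unramified in $K$, Lemma~\ref{local}(3) shows that $\chi_d$ is unramified at $\p$. So $E$ itself is semistable at $\p$.

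Thus $E$ is semistable everywhere. By Lemma~\ref{local}(3) again, $\psi$ is unramified everywhere if $m\ge5$, and unramified outside $3$ if $m=3$. By Lemma~\ref{chars}, either $\psi=1$, or $m=3$ and $\psi=\chi_{-3}$. In the second case $G_K$ acts trivially on $E[3]/C$, by the Weil pairing. So $E$ or $E/C$ has a $K$-point of order $\ell m\ge15$, contradicting Theorem~\ref{najman}.

Therefore $|T|/\ell\le4$. Being a multiple of $m$, this number equals $3$.
\end{proof}

It remains to decide when $\cy{21}$ occurs.

\begin{prop}\label{21a}
Let $K=\Q(\sqrt{-3})$. Then $T\simeq\cy{21}$ if and only if $E$ is a quadratic twist of one of the two curves $A_\zeta$.
\end{prop}

\begin{proof}
On $A_\zeta$, the point $P=(0,0)$ satisfies
\[
2P=(\zeta,-\zeta),\qquad 3P=(-1,1+\zeta),\qquad 4P=(-1,1)=-3P,
\]
so it has order $7$. In the coordinates $X=x+(1-\zeta)/3$ and $Y=y+x-\zeta/2$, the curve becomes
\[
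Y^2=X^3-\frac{\zeta+5}{36}.
\]
The points with $X=0$ have order $3$ and are defined over $K(\sqrt{-\zeta-5})\subset F$. By Proposition~\ref{mixed}, $A_\zeta(F)_\tors\simeq\cy{21}$.

Conversely, let $T\simeq\cy{21}$. By Proposition~\ref{13}, we may assume that $E$ has good reduction $\tilde E$ over $\F_{13}$, with $21\mid196-t^2$. This forces $t=\pm7$. Frobenius therefore generates the order of discriminant $49-52=-3$, which is $\Z[\zeta]$. So $j(\tilde E)=0$, and the reduction of $T$, being stable under Frobenius, is the kernel of an ideal of norm $21$. It follows that $(E,T)$ has the same reduction as $(A_\zeta,A_\zeta[\mathfrak a])$ for some ideal $\mathfrak a\subset\Z[\zeta]$ of norm $21$. Both points lie in the finite group $X_0(21)(K)$, so they are equal.

Now twist $E$ so that it has a $K$-point $P$ of order $7$. We have shown that $j(E)=0$ and that $P$ is killed by one of the two primes of $\Z[\zeta]$ above $7$. The six automorphisms of $E$ permute the nonzero points in the kernel of such a prime transitively. This leaves at most two possibilities for the point $(E,P)$ of the fine moduli space $Y_1(7)$. The two pairs $(A_\zeta,(0,0))$ are among them, and they are distinct by the uniqueness of the Tate normal form. So $E$ is $K$-isomorphic to one of the $A_\zeta$.
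\end{proof}

\begin{remark}
In \cite{Ejder}, order $21$ over $\Q(\sqrt{-3})$ is excluded by an appeal to \cite{Newman}. The argument there depends on \cite[Theorem~7]{Newman}, repeated in \cite[\S4]{BN}, which claims that a curve with $j=0$ over a quadratic field has no point of prime order greater than $3$. Its proof takes the number of points over $\F_{p^2}$ to be $(p+1)^2$ when $p\equiv2\pmod3$. That count is correct for curves defined over $\F_p$, but not for all their sextic twists over $\F_{p^2}$.
\end{remark}

Over $\Q(i)$ the curve $X_0(21)$ has rank one, but the finiteness of $X_0(21)(\Q)$ turns out to be enough.

\begin{prop}\label{21b}
Let $K=\Q(i)$. Then $T\not\simeq\cy{21}$.
\end{prop}

\begin{proof}
Suppose otherwise. Twist $E$ so that it has a $K$-point of order $7$, and let $\psi$ be the character of the subgroup $C\subset T$ of order $3$. By Lemma~\ref{local}, $E$ is semistable away from $7$ and $\psi$ is unramified outside $3$ and $7$. Replacing $(E,C)$ by $(E/C,E[3]/C)$ multiplies $\psi$ by $\chi_{-3}$, so by Lemma~\ref{chars} we may assume that $\psi\in\{1,\chi_{21}\}$. Theorem~\ref{najman} excludes $\psi=1$. Hence $E$ has a point $R$ of order $21$ over $K(\sqrt{21})$ whose conjugate over $K$ is $8R$. Put
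\[
z=(E,\langle R\rangle)\in X_0(21)(K).
\]

\emph{Step 1: reduction at $5$.} As origin $O$ of $X_0(21)$ we take the cusp given by the N\'eron $21$-gon. Let $K\to\Q_5$ be either of the two embeddings. Since $21$ is a square in $\Q_5$, we have $R\in E(\Q_5)$. The prime-to-$5$ torsion of $E(\Q_5)$ has order at most $10$ for good reduction, and at most $2\cdot6$ for nonsplit multiplicative reduction. So $E$ is a Tate curve over $\Q_5$. As $\mu_{21}(\Q_5)$ is trivial, $\langle R\rangle$ meets the subgroup $\mu_{21}$ of this Tate curve trivially. This says that $z$ reduces to $O$.

Since this holds for both embeddings, $z+\bar z$ is a point of the finite group $X_0(21)(\Q)$ that reduces to $O$ modulo $5$. Thus $\bar z=-z$. Also $z$ is not a torsion point, since it is a nonzero point in the kernel of reduction. Identifying $(X_0(21),O)$ with the Weierstrass model of \S\ref{modular}, we obtain $z=(s,iw)$ with $s,w\in\Q$ and
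\begin{equation}\label{sw}
-w^2=s(s-9)(s+7)\ne0.
\end{equation}

\emph{Step 2: a double cover.} Let $X'$ be the quotient of $X_1(21)$ by the diamond operators in $H=\{\pm1,\pm4,\pm5\}$, a subgroup of index $2$ in $(\cy{21})^\times$. The double cover $X'\to X_0(21)$ is unramified: at the cusps because $21$ is squarefree, and elsewhere because $X_0(21)$ has no elliptic points of order $2$. The two points above $O$ are rational over $\Q$, since they come from the Tate curve with parameter $q^{21}$ over $\Q((q))$ and its points $q$ and $q^8$. An unramified double cover of $y^2=x(x-9)(x+7)$ that splits over the origin is obtained by adjoining $\sqrt{x-e}$ for some $e\in\{0,9,-7\}$.

The image of $(E,R)$ in $X'$ lies above $z$ and is defined over $K(\sqrt{21})$. Since $8\notin H$, its conjugate over $K$ is the other point above $z$. Hence $s-e\in21K^{\times2}$. As $3$ is unramified in $K$, the valuation $v_3(s-e)$ is odd.

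\emph{Step 3: a contradiction at $3$.} We show that $s$, $s-9$ and $s+7$ all have even $3$-adic valuation. By \eqref{sw}, the sum of the three valuations is even. If $v_3(s)<0$, the three are equal. If $v_3(s)=0$, the first two are $0$. If $v_3(s)\ge2$, the third is $0$ and one of the first two is $2$. In each of these cases all three are even. Finally, $v_3(s)=1$ would give
\[
-(w/s)^2=(1-9/s)(s+7)\equiv1\pmod3,
\]
which is impossible. This contradicts Step 2.
\end{proof}

\section{Restrictions on the Torsion Subgroups of Even Order}\label{two}

In this section $T_{(2)}\ne0$. By \S\ref{elem}(3),
\[
T_{(2)}\simeq\cy{2^a}\oplus\cy{2^b}\qquad\text{with }1\le a\le b,
\]
and $2^{b-1}T_{(2)}$ contains a nonzero $K$-point. So we can choose $P\in T$ of order $2^b$ with $2^{b-1}P\in E(K)$. Choose a basis $e_1,e_2$ of the $2$-adic Tate module such that $e_1$ maps to $P$ in $E[2^b]$. For $\sigma\in G_K$ write
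\[
\sigma e_1=\alpha e_1+\gamma e_2,\qquad \sigma e_2=\beta e_1+\delta e_2,
\]
with a subscript $\sigma$ on the entries when necessary. By the choice of $P$, the entry $\gamma$ is even, so $\alpha$ and $\delta$ are odd. Since $\sigma^2$ acts trivially on $F$, it fixes $P$ and $E[2^a]$. This gives
\begin{align}
\alpha^2+\beta\gamma&\equiv1\pmod{2^b},\label{c1}\\
\gamma(\alpha+\delta)&\equiv0\pmod{2^b},\label{c2}\\
\beta(\alpha+\delta)&\equiv0\pmod{2^a}.\label{c3}
\end{align}
The condition $2^v\mid\gamma$ says that $\sigma$ preserves the subgroup of $E[2^v]$ generated by $e_1$. Likewise, $2^u\mid\beta$ says that $\sigma$ preserves the subgroup of $E[2^u]$ generated by $e_2$. If both hold for all $\sigma\in G_k$, then Lemma~\ref{join} gives an isogenous curve with a $k$-rational cyclic subgroup of order $2^{u+v}$.

\begin{prop}\label{2part}
We have $a+b\le6$ and $b\le4$.
\end{prop}

\begin{proof}
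Suppose that $a+b\ge7$, so that $b\ge4$, and let $\sigma\in G_L$. Since $i\in L$, we have $\alpha\delta-\beta\gamma\equiv1\pmod4$. Also $4\mid\beta\gamma$ by \eqref{c1}. Hence $\alpha\equiv\delta\pmod 4$, and so $\alpha+\delta\equiv2\pmod4$. Now \eqref{c2} and \eqref{c3} give $2^{b-1}\mid\gamma$ and $2^{a-1}\mid\beta$. As $a+b-2\ge5$, Proposition~\ref{13} applies with $n=32$. But $128$ divides $|T|$, a contradiction.

It remains to exclude $(a,b)=(1,5)$. In this case $2T_{(2)}=\langle2P\rangle$ is $K$-rational, so $16\mid\gamma$ for all $\sigma\in G_K$. Because $F/K$ is abelian, $\sigma\tau P=\tau\sigma P$ for all $\sigma,\tau\in G_K$. Comparing coefficients of $e_1$, we find
\[
\beta_\sigma\gamma_\tau\equiv\beta_\tau\gamma_\sigma\pmod{32}.
\]
So the vectors $(\beta,\gamma/16)\bmod2$ all lie on one line through the origin of $\F_2^2$. Put $\epsilon=1$ if this line is the diagonal, and $\epsilon=0$ if it is a coordinate axis. Then $\beta\gamma\equiv\epsilon\gamma\pmod{32}$ for every $\sigma$. Setting $\alpha'=\alpha+\epsilon\gamma/2$, we get from \eqref{c1} that
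\[
\alpha'^2\equiv\alpha^2+\epsilon\gamma\equiv1\pmod{32},\qquad\text{so}\qquad\alpha'\equiv\pm1\pmod{16}.
\]
Let $e_2'=e_2-\frac{\epsilon}{2}e_1$. Then
\[
\sigma e_1=\alpha'e_1+\gamma e_2',\qquad
\sigma e_2'=\Bigl(\beta+\epsilon\,\frac{\delta-\alpha'}{2}\Bigr)e_1+\Bigl(\delta-\frac{\epsilon\gamma}{2}\Bigr)e_2'.
\]
All coefficients lie in $\Z_2$, so $\Z_2e_1+\Z_2e_2'$ is the Tate module of an elliptic curve $E'/K$. The image of $e_1$ in $E'[16]$ is a point of order $16$ on which $G_K$ acts by $\pm1$. A quadratic twist of $E'$ therefore has a $K$-point of order $16$, contradicting Theorem~\ref{najman}.
\end{proof}

\begin{lemma}\label{48}
Let $r\le\min(b,3)$. Then some curve $E'$, linked to $E$ by a $K$-isogeny of $2$-power degree, has a $K$-rational cyclic subgroup of order $2^r$.
\end{lemma}

\begin{proof}
Since $\alpha^2\equiv1\pmod8$, the congruence \eqref{c1} gives $2^r\mid\beta\gamma$ for every $\sigma\in G_K$. Let $u,v\le r$ be maximal such that $2^u\mid\beta$ and $2^v\mid\gamma$ for all $\sigma$. If $u+v<r$, then the conditions $2^{u+1}\mid\beta$ and $2^{v+1}\mid\gamma$ define two proper subgroups whose union is $G_K$. No group is such a union. So $u+v\ge r$, and Lemma~\ref{join} applies.
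\end{proof}

\begin{prop}\label{even}
The group $T$ has no subgroup isomorphic to $\cy{20}$, $\cy{24}$ or $\cy3\oplus\cy{12}$.
\end{prop}

\begin{proof}
Suppose it has one. Take $E'$ as in Lemma~\ref{48}, with $r=3$ in the second case and $r=2$ in the others. The curves $E$ and $E'$ have the same odd torsion as Galois modules.

In the first case, let $D\subset E'$ be $K$-rational and cyclic of order $4$. The curve $E'/2D$ has two distinct $K$-rational subgroups of order $2$, namely $D/2D$ and $E'[2]/2D$. So a quadratic twist of it has $\cy2\oplus\cy{10}$ in its group of $K$-points, contradicting Theorem~\ref{najman}.

In the second case, $E'$ has $K$-rational cyclic subgroups of orders $8$ and $3$, contradicting Proposition~\ref{24}.

In the third case, $E'$ has a $K$-rational cyclic subgroup of order $4$ and two distinct ones of order $3$. By Lemma~\ref{join}, Proposition~\ref{13} applies with $n=36$. But $72$ divides $|T|$, since $a\ge1$ and $b\ge2$.
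\end{proof}

\section{Main Result}

\begin{theorem}\label{main}
Let $K$ be $\Q(i)$ or $\Q(\sqrt{-3})$, let $F$ be its maximal elementary abelian $2$-extension, and let $E/K$ be an elliptic curve.
\begin{enumerate}
\item If $K=\Q(i)$, then $E(F)_\tors$ is isomorphic to a group in \eqref{list}.
\item If $K=\Q(\sqrt{-3})$, then $E(F)_\tors$ is isomorphic to a group in \eqref{list}, unless $E$ is a quadratic twist of one of the two curves $A_\zeta$. In that case $E(F)_\tors\simeq\cy{21}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \S\ref{elem}(2),(3) and Theorem~\ref{najman}, the group $T$ has no point of order $14$ or $18$.

Suppose first that $\ell\in\{5,7\}$ divides $|T|$. If another odd prime divides $|T|$, then $T$ is $\cy{15}$ or $\cy{21}$ by Proposition~\ref{mixed}. Propositions~\ref{21a} and~\ref{21b} show that $\cy{21}$ occurs exactly for the stated curves. If no other odd prime divides $|T|$, then $T\simeq\cy\ell\oplus T_{(2)}$. As there is no point of order $14$ or $20$, the group $T$ is $\cy5$, $\cy7$ or $\cy2\oplus\cy{10}$.

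Otherwise $T=T_{(2)}\oplus T_{(3)}$. By Proposition~\ref{3}, the group $T_{(3)}$ is trivial, $\cy3$, $\cy9$ or $\cy3\oplus\cy3$. This settles the case $T_{(2)}=0$. Let $T_{(2)}\ne0$, with $a$ and $b$ as in \S\ref{two}. Then $T_{(3)}\not\simeq\cy9$, and three cases remain.
\begin{itemize}
\item If $T_{(3)}=0$, then Proposition~\ref{2part} leaves $\cy2\oplus\cy{2^b}$ with $1\le b\le4$, $\cy4\oplus\cy{2^b}$ with $2\le b\le4$, and $\cy8\oplus\cy8$.
\item If $T_{(3)}\simeq\cy3$, then $b\le2$ by Proposition~\ref{even}. So $T$ is $\cy2\oplus\cy6$, $\cy2\oplus\cy{12}$ or $\cy4\oplus\cy{12}$.
\item If $T_{(3)}\simeq\cy3\oplus\cy3$, then $b=1$ by Proposition~\ref{even}. So $T\simeq\cy6\oplus\cy6$.
\end{itemize}
All these groups appear in \eqref{list}.
\end{proof}

\begin{remark}
In particular $\cy2\oplus\cy{32}$ occurs over neither field, which answers the question in the final remark of \cite{Ejder}. Like the theorem in \cite{Ejder}, Theorem~\ref{main} does not assert that every group in \eqref{list} is attained over each of the two fields.
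\end{remark}

\end{document}
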